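\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\germ}{\mathcal{G}_\infty}
\newcommand{\boldhead}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\QI}{QI}

\title{A short proof that the group of germs at infinity\\ does not act on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mann proved that every homomorphism to $\Homeo_+(\R)$ from the group $\germ$ of
germs at infinity of increasing homeomorphisms of $\R$ is trivial. We give a
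short, self-contained proof, in which a pigeonhole argument with four rational
numbers takes the place of the rigidity and automatic continuity theorems used
previously.
\end{abstract}

\section{Introduction}

\begin{definition}
Two elements of $\Homeo_+(\R)$, the group of increasing homeomorphisms of the
line, have the same \emph{germ at $\infty$} if they coincide at all sufficiently
large points. These germs form a group under composition, denoted $\germ$.
\end{definition}

A countable group embeds in $\Homeo_+(\R)$ exactly when it is
\emph{left-orderable}, that is, when it carries a left-invariant total order
(see \cite{DNR}). The group $\germ$ shows how badly this can fail for groups of
cardinality $|\R|$. It is left-orderable by an argument of Navas, and yet Mann
\cite{Mann1} proved the following.

\begin{theorem}[Mann]\label{main}
Every homomorphism $\germ\to\Homeo_+(\R)$ is trivial.
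\end{theorem}

Our purpose is to give an elementary proof. Take two noncommuting germs $a$ and
$b$ supported on the intervals $[n,n+\frac1n]$. Since these intervals shrink,
translating $b$ by any non-integer amount makes it commute with $a$. So the
translates of $(a,b)$ are uncountably many noncommuting pairs, any two of which
commute with each other. There is no room for such a family in $\Homeo_+(\R)$.
Hence every action has a nontrivial kernel, and the theorem follows because
$\germ$ is simple. All of this is proved from scratch in Sections
\ref{properties} and \ref{proof}.

\boldhead{Earlier proofs}
We know of two earlier proofs, both of which also use simplicity. The original
one \cite{Mann1} starts from Militon's classification \cite{Militon} of the
actions on $\R$ of the centralizer of a translation, which rests on a rigidity
theorem of Matsumoto for $\Homeo_+(S^1)$. It then constructs an affine group of
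germs and reaches a contradiction through a factorization and continuity
argument. Mann's second proof \cite[Section 5.2]{Mann2} is short and applies to
all separable target groups, but it depends on the automatic continuity theorem
for homeomorphisms of the interval, due to Rosendal and Solecki \cite{RS}. We
need none of these results.

The obstruction we use is a known one. McKenzie \cite{McKenzie} showed that a
direct sum of uncountably many nonabelian groups cannot act faithfully on a
countable set, and Akhmedov \cite{Akhmedov} proved the same for actions on
compact metric spaces. Lemma \ref{counting} is a version of Akhmedov's theorem
for the line. Combining McKenzie's theorem with an almost disjoint family of
sets is a familiar way to see that $\mathrm{Sym}(\mathbb N)$ modulo the finitary
permutations does not embed in $\mathrm{Sym}(\mathbb N)$, and that argument is
our model. Uncountable families of commuting subgroups also appear in
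\cite[Section 5]{Mann1}, as a separate source of examples. The contribution of
this note is the observation, which we have not seen elsewhere, that the same
obstruction is present in $\germ$ itself (Proposition \ref{pairs}).

\boldhead{Further applications}
In Section \ref{applications} we recover the version of Theorem \ref{main} for
separable target groups without automatic continuity. In Section \ref{other} we
give a quick proof of a theorem of Ye and Zhao on quasi-isometries of the line.

\section{Properties of $\germ$}\label{properties}

We need two facts about $\germ$: it is simple, and it contains many commuting
pairs.

\subsection{Simplicity}

The first fact goes back to Fine and Schweigert \cite{FS}. For completeness we
include a proof, following \cite[Section 2.2]{Mann1}.

\begin{proposition}\label{simple}
The only normal subgroups of $\germ$ are $\{1\}$ and $\germ$.
\end{proposition}

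\begin{proof}
Let $N\subset\Homeo_+(\R)$ be the preimage of a nontrivial normal subgroup of
$\germ$. Call $p\in\Homeo_+(\R)$ \emph{positive} if $p(x)>x$ for all large $x$.

\emph{$N$ contains a positive element.} Take $h\in N$ with nontrivial germ.
After inverting $h$ if necessary, we can find a sequence
\[
x_1<h(x_1)<x_2<h(x_2)<\cdots
\]
tending to $\infty$. Let $g\in\Homeo_+(\R)$ send each term of this sequence to
the next one. Then $ghg^{-1}h\in N$ sends $x_n$ to $x_{n+1}$, so it moves every
point of $[x_n,x_{n+1})$ to the right, and is positive.

\emph{$N$ contains every positive element.} It suffices to show that all
positive elements have conjugate germs. Suppose that $p(x)>x$ for $x\ge x_0$.
Then $p^n(x_0)\to\infty$, since a finite limit would be fixed by $p$. Extend an
increasing homeomorphism $k\colon[0,1]\to[x_0,p(x_0)]$ to $[0,\infty)$ by the
rule $k(x+1)=p(k(x))$, and then to an element of $\Homeo_+(\R)$. Now $k^{-1}pk$
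has the same germ as $x\mapsto x+1$.

\emph{$N$ is everything.} Given $f\in\Homeo_+(\R)$, put
$p(x)=\max\{x,f(x)\}+1$. Both $p$ and $f^{-1}p$ are positive, so $f\in N$.
\end{proof}

\subsection{Commuting pairs}

Write $\tau_t$ for the germ of the translation $x\mapsto x+t$.

\begin{proposition}\label{pairs}
There are $a,b\in\germ$ whose conjugates $a_t=\tau_ta\tau_t^{-1}$ and
$b_t=\tau_tb\tau_t^{-1}$ satisfy, for all $s,t\in[0,1)$,
\[
a_sb_t=b_ta_s \quad\text{if and only if}\quad s\ne t.
\]
\end{proposition}

\begin{proof}
On each interval $J_n=[n,n+\frac1n]$, $n\ge2$, choose two increasing
homeomorphisms of $J_n$ that do not commute. Extending by the identity outside
$U=\bigcup_n J_n$ gives two elements of $\Homeo_+(\R)$. Their germs $a$ and $b$
do not commute, so neither do $a_t$ and $b_t$.

Now let $s\neq t$, and let $\delta>0$ be the distance from $t-s$ to $\Z$. The
left endpoints of $J_m+s$ and $J_n+t$ are at least $\delta$ apart, so these
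intervals are disjoint whenever $m,n>1/\delta$. Thus $a_s$ and $b_t$ have
representatives whose supports, contained in $U+s$ and $U+t$, are disjoint near
$\infty$. Hence $a_s$ and $b_t$ commute.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The pattern of Proposition \ref{pairs} cannot occur among homeomorphisms of the
line.

\begin{lemma}\label{counting}
Let $(f_t,g_t)_{t\in I}$ be a family of pairs of elements of $\Homeo_+(\R)$ such
that $f_sg_t=g_tf_s$ whenever $s\ne t$. Then $f_tg_t=g_tf_t$ for all but
countably many $t$.
\end{lemma}

\begin{proof}
The roles of $f$ and $g$ are symmetric, so it is enough to count the indices $t$
for which $f_tg_t(x)<g_tf_t(x)$ at some point $x$. By continuity we may take $x$
rational. Pick a rational $w$ strictly between these two values, a rational $y$
just above $g_t(x)$, and a rational $z$ just below $f_t(x)$, so that
\[
g_t(x)<y,\qquad f_t(y)<w<g_t(z),\qquad z<f_t(x).
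\]
If indices $s$ and $t$ are given the same quadruple $(x,y,z,w)\in\Q^4$, then
\[
f_sg_t(x)<f_s(y)<w<g_t(z)<g_tf_s(x),
\]
which forces $s=t$. Since $\Q^4$ is countable, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi\colon\germ\to\Homeo_+(\R)$ be a homomorphism. By Proposition
\ref{pairs}, Lemma \ref{counting} applies to the pairs $(\Phi(a_t),\Phi(b_t))$,
$t\in[0,1)$. So for some $t$ the nontrivial commutator $[a_t,b_t]$ lies in
$\ker\Phi$. By Proposition \ref{simple}, $\ker\Phi=\germ$.
\end{proof}

\section{Applications}\label{applications}

The same germs $a$ and $b$ give the one-dimensional case of Mann's more general
theorem in \cite{Mann2}.

\begin{theorem}[Mann]\label{separable}
Every homomorphism $\Phi$ from $\germ$ to a separable Hausdorff topological
group $H$ is trivial.
\end{theorem}

\begin{proof}
The set $Z$ of all $h\in H$ such that $\Phi(a)$ commutes with $h\Phi(b)h^{-1}$
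is closed. By Proposition \ref{pairs} it contains $\Phi(\tau_r)$ for $0<r<1$.
Given a neighborhood $W$ of $1$ in $H$, choose a symmetric open neighborhood $V$
of $1$ with $V^2\subset W$. By separability, countably many left translates of
$V$ cover $H$. One of them contains both $\Phi(\tau_s)$ and $\Phi(\tau_t)$ for
some $0\le s<t<1$, and then $\Phi(\tau_{t-s})\in W\cap Z$. As $W$ was arbitrary,
$1\in Z$. So $[a,b]\in\ker\Phi$, and Proposition \ref{simple} finishes the
proof.
\end{proof}

The homeomorphism group of a compact metric space is separable and metrizable.
Thus $\germ$ has no nontrivial action on any such space, and in particular none
on the circle, a case first treated in \cite[Section 4.2]{Mann1}.

\section{Another left-orderable group with no faithful action}\label{other}

Let $\QI^+(\R)$ be the group of quasi-isometries of $\R$ that preserve each end,
where maps at bounded distance from each other are identified. Ye and Zhao
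\cite{YZ} showed that this group is left-orderable and, building on Mann's
original method, that it does not act faithfully on the line. Lemma
\ref{counting} gives a direct argument.

\begin{proposition}[Ye--Zhao]
$\QI^+(\R)$ does not embed in $\Homeo_+(\R)$.
\end{proposition}

\begin{proof}
For $t\in[1,2)$ let $E_t=\{\lfloor 2^kt\rfloor : k=0,1,2,\dots\}$. These sets
are infinite, and $E_s\cap E_t$ is finite for $s\ne t$. Fix noncommuting
increasing piecewise linear homeomorphisms $u,v$ of $[0,1]$. Let $A_t$
(respectively $B_t$) be the affinely rescaled copy of $u$ (respectively $v$) on
$[2^n,2^{n+1}]$ for each $n\in E_t$, and the identity elsewhere. These maps are
bi-Lipschitz.

For $s\ne t$, the maps $A_sB_t$ and $B_tA_s$ agree outside a compact set, so
they are equal in $\QI^+(\R)$. On the other hand, for each $n\in E_t$ the maps
$A_tB_t$ and $B_tA_t$ differ by $2^n\max|uv-vu|$ at some point, so they are
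distinct in $\QI^+(\R)$. An embedding in $\Homeo_+(\R)$ would therefore
contradict Lemma \ref{counting}.
\end{proof}

\end{document}
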